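# The best constant in the logarithmic stability of the unique continuation for the wave operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** For wave operators with time-independent coefficients we prove a logarithmic stability estimate whose leading constant is given in closed form, and we show that this constant cannot be lowered. For data on a cylinder of radius $\ell$ with a domain of influence of radius $T$, on a manifold of nonnegative sectional curvature, the constant is $T\ln(T/\ell)/\sqrt2$. A similar formula holds under any lower curvature bound, also beyond the cut locus. It does not depend on the dimension, the injectivity radius, the lower order terms or the distance to the light cone. The proof uses a Carleman estimate in spaces of entire functions of the temporal frequency.

**Keywords:** wave equation, unique continuation, stability, best constant, curvature comparison.

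## 1 Introduction

On a Riemannian manifold $(M,g)$ of dimension $n\ge2$, let
$$P=\partial_t^2-\Delta_g+h(x)\cdot\nabla+q(x).$$
Tataru [11] proved that $P$ has the unique continuation property across all non-characteristic hypersurfaces. Logarithmic stability had been obtained by Lebeau [7] for analytic metrics, and Robbiano [9] obtained it for large times.

Bosi, Kurylev and Lassas [1, Theorems 1.1, 1.2, 3.3] quantified Tataru's theorem. If $u$ vanishes on a set from which $\Lambda$ is reached by non-characteristic surfaces, they show that
$$\|u\|_{L^2(\Lambda)}\le c_\theta\,\frac{\|u\|_{H^1}}{\big(\ln(1+\|u\|_{H^1}/\|Pu\|_{L^2})\big)^\theta},\qquad 0<\theta<1.\tag{1.1}$$
They compute $c_\theta$ by an iteration over small balls. Laurent and Léautaud [5] reached the optimal exponent $\theta=1$ for smooth metrics, with an unspecified constant.

Much less is known about the true size of the constant. Laurent and Léautaud [6] studied the best constant in the related observability inequality and bounded it from below by Agmon distances. Filippas and Oksanen [3] obtained the upper bound $\gamma^{-N/\gamma^4}$ for the Euclidean metric, where $\gamma$ measures the distance of $\Lambda$ to the light cone.

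Here we determine the leading constant for small data. Suppose that the sectional curvature is at least $-K\le0$ and that the data are given on a cylinder of radius $\ell$. On every compact subset of the open domain of influence of radius $T$, we prove (1.1) with $\theta=1$ and the constant $\kappa_K(\ell,T)/\sqrt2$, up to a remainder linear in the data. Here
$$\kappa_0(\ell,T)=T\ln\frac T\ell,\qquad \kappa_K(\ell,T)=\frac{\sinh(\sqrt KT)}{\sqrt K}\,\ln\frac{\tanh(\sqrt KT/2)}{\tanh(\sqrt K\ell/2)}.\tag{1.2}$$
In Euclidean and hyperbolic space no smaller constant has this property.

As in [1, 5], and following an idea that these papers credit to Tataru, we estimate the low temporal frequencies separately. Their iteration loses a factor at each step, so we replace it by one global estimate. We test $u$ against entire functions of the frequency and apply a Carleman estimate for the Helmholtz operator at each complex frequency. The weight solves the complex eikonal equation of the comparison space, which makes that estimate compatible with holomorphy. Weighted spaces of holomorphic functions are classical in analytic microlocal analysis [10]. We also use Hörmander's $\bar\partial$ estimate [4] and Calabi's barriers [2].

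Section 2 contains the proofs of the three theorems below. Section 3 treats the domain of influence of a cylinder, and the Appendix deals with the distance function.

**Assumption A1.** $M$ has no boundary, $g$ is $C^1$, and $h,q$ are bounded, measurable and complex valued. The sets $\Upsilon\subset\Omega\subset\mathbb R\times M$ are open, $u\in H^1(\Omega)$ and $Pu\in L^2(\Omega)$. Norms refer to $dt^2+g$, and we write
$$H^2=\|u\|^2_{H^1(\Omega)}=\int_\Omega|u|^2+|\partial_tu|^2+|\nabla u|^2,\qquad \mathcal E=\|Pu\|_{L^2(\Omega)}+\|u\|_{H^1(\Upsilon)}.$$

**Assumption A2.** The function $r:M\to\mathbb R$ is continuous, $\ell<T$, and $\{r\le T\}$ is compact. The function $s\in C^\infty([\ell,T])$ is positive and nondecreasing. Whenever $\ell\le r(x_0)<T$ and $\varepsilon_0>0$, there is a smooth $\rho$ near $x_0$, with $\rho(x_0)=r(x_0)$ and $\rho>r$ elsewhere, such that
$$|\nabla\rho|=1,\qquad\nabla^2\rho\le\frac{s'(r)}{s(r)}(g-d\rho^2)+\varepsilon_0\,g\qquad\text{at }x_0.\tag{1.3}$$

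Distance functions satisfy A2 under a lower curvature bound (Lemma 4.1). Given A2 and $t_0\in\mathbb R$, we call
$$\Sigma=\{|t-t_0|<T-\max(r,\ell)\}$$
an *admissible cone*, with cylinder $W=\Sigma\cap\{r<\ell\}$. On $\Sigma\setminus W$ we define
$$\Psi(t,x)=\inf_{\sigma\in\mathbb R}\Big\{\int_{r(x)}^T\Big(\frac{s(T)^2}{s(r')^2}+\sigma^2\Big)^{1/2}dr'+\sigma(t-t_0)\Big\}\ \le\ s(T)\int_\ell^T\frac{dr'}{s(r')}.\tag{1.4}$$
For constant $s$ this is the Lorentzian distance $((T-r)^2-(t-t_0)^2)^{1/2}$.

**Assumption A3.** The set $\Lambda\subset\Omega$ is compact and $\kappa>0$. Each point of $\Lambda$ lies in an admissible cone $\Sigma\subset\Omega$ such that $W\subset\Upsilon$ and $\Psi\le\kappa$ on $\Sigma\setminus\Upsilon$. The data $r,s,\ell,T,t_0$ may depend on the point.

**Theorem 1.1.** *Under Assumptions A1–A3 there is $C$, independent of $u$, such that*
$$\|u\|_{L^2(\Lambda)}\le\frac{\kappa}{\sqrt2}\,\frac{H}{\ln(1+H/\mathcal E)}+C\mathcal E.\tag{1.5}$$

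The right side is read as zero if $\mathcal E=0$. Since $\mathcal E\le H/\ln(1+H/\mathcal E)$, the estimate implies (1.1) with $\theta=1$. The term $C\mathcal E$ is negligible as $\mathcal E/H\to0$, and we do not compute $C$.

**Theorem 1.2.** *Suppose that near $\{\ell\le r\le T\}$ the metric is a smooth warped product $dr^2+s(r)^2g_N$ with closed fibre. Let $h=q=0$, $\Omega=\Sigma$ and $\Upsilon=W$. Assume that for each compact $\Lambda\subset\Sigma$ there is $C$ such that (1.5) holds for all $u$ vanishing in $W$. Then*
$$\kappa\ge s(T)\int_\ell^T\frac{dr}{s(r)}.$$

For a general foliation, as in [1, Theorem 1.1], the method gives the exponent of [5] with only $C^1$ coefficients. Here we make no claim about the best constant.

**Theorem 1.3.** *Under Assumption A1, let $\psi\in C^1(\Omega)$. Suppose that $\Lambda=\{\psi\ge\psi_{\min}\}\setminus\Upsilon$ is compact and that $|\partial_t\psi|\ne|\nabla\psi|$ on $\Lambda$. Then $\|u\|_{L^2(\Lambda)}\le CH/\ln(1+H/\mathcal E)$, with $C$ independent of $u$.*

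## 2 Global stability

**Notations.** We write $z=\alpha+i\sigma$, and $\tau$ is a large parameter. A *weight* is a real $\phi\in C^\infty(\mathbb C)$, bounded on horizontal strips, with $\Delta_z\phi\ge c>0$. Put $\|F\|_\phi=\|e^{-\tau\phi}F\|_{L^2(\mathbb C)}$, and let $\mathcal F_\phi$ be the Hilbert space of entire functions of finite norm. For $v\in L^2(\mathbb R_t)$ and $F\in\mathcal F_\phi$, set
$$\langle v,F\rangle=\int_{\mathbb R}\hat v(\tau\alpha)F(\alpha)\,d\alpha=\int v\check F\,dt,\qquad\check F(t)=\int e^{-i\tau\alpha t}F(\alpha)\,d\alpha,$$
and $|v|_\phi=\sup\{|\langle v,F\rangle|:\|F\|_\phi\le1\}$. This seminorm increases with $\phi$, and $|v|_{\phi+c}=e^{c\tau}|v|_\phi$.

We say that $w\in L^2(\mathbb C)$ *represents* $v$ if $\langle v,F\rangle=\int_{\mathbb C}e^{-\tau\phi}Fw$ for all $F\in\mathcal F_\phi$. By Riesz' theorem there is a unique representative of the form $e^{-\tau\phi}\bar G$ with $G\in\mathcal F_\phi$. Its norm is $|v|_\phi$.

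We use Hörmander's theorem [4, Lemma 4.4.1] in the following form. If $\psi\in C^2(\mathbb C)$ and $\Delta\psi\ge c>0$, then $\bar\partial y=f$ has a solution with
$$\int|y|^2e^{-\psi}\le\frac8c\int|f|^2e^{-\psi}\tag{2.1}$$
whenever the right side is finite.

**Lemma 2.1.** *a) If $\phi(z)\le A+C|\sigma-\sigma_0|$ for $|\sigma-\sigma_0|\le1$, then $|v|_\phi\le Ce^{A\tau}\|e^{\tau\sigma_0t}v\|_{L^2}$.*

*b) Let $\phi^\flat\le\phi$ be weights and let $\chi\in C_0^\infty(\mathbb C;[0,1])$, with $\phi^\flat=\phi$ on $\operatorname{supp}(1-\chi)$. If $w$ represents $v$ for $\phi$, then*
$$|v|_\phi\le\|\chi w\|+C\tau^{-1/2}\|w\|+C|v|_{\phi^\flat}.$$

*Proof.* Let $\|F\|_\phi=1$.

a) The mean value inequality on discs of radius $1/\tau$ gives $\int|F(\alpha+i\sigma_0)|^2d\alpha\le C\tau e^{2A\tau}$. It also bounds the $L^2$ norms on horizontal lines locally uniformly in $\sigma$. We may therefore shift the contour defining $\check F$, and Plancherel's theorem gives $\|e^{-\tau\sigma_0t}\check F\|_{L^2}\le Ce^{A\tau}$.

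b) By (2.1), solve $\bar\partial y=F\bar\partial\chi$ with $\|y\|_\phi\le\|y\|_{\phi^\flat}\le C\tau^{-1/2}$. Then $F_0=(1-\chi)F+y$ is entire and $\|F_0\|_{\phi^\flat}\le C$. The claim follows from
$$\langle v,F\rangle=\langle v,F_0\rangle+\int e^{-\tau\phi}(\chi F-y)w.\qquad\square$$

**Construction of the weight.** Fix an admissible cone with $t_0=0$, and numbers
$$\ell<R<R_1<R_2<T,\qquad\beta>0,\qquad0<\delta<\min(1,R_1-R).$$
Constants denoted $C_0$ are independent of $\delta$ and $\tau$. Constants $C,c>0$ may depend on $\delta$. All may change from line to line.

Put $\mu(r)=e^{\beta(T-r)}s(T)/s(r)$, extended smoothly to $[\ell-1,T]$ with $\mu'<0$. Let
$$k(z,r)=k_1+ik_2=\sqrt{\mu(r)^2-z^2},\qquad k_1\ge0.$$
The function $k_1$ is continuous and vanishes on the cuts $\{z\in\mathbb R:|z|\ge\mu(r)\}$. Off the cuts it is harmonic. There the identity $2k_1^2=|\mu^2-z^2|+\mu^2-\operatorname{Re}z^2$ and differentiation of $k$ give
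$$|\sigma|<k_1\le\sqrt{\mu^2+\sigma^2},\qquad\partial_rk_1=\mu\mu'k_1/|k|^2<0.\tag{2.2}$$
Also $k_1-|\sigma|\to0$ as $|z|\to\infty$. Hence $\{(z,r):k_1\ge|\sigma|+\delta/2\}$ is compact and avoids the cuts.

Let $e_0(\sigma)=\delta+\sqrt{\sigma^2+\delta^2}$. By compactness and (2.2), there is $0<\nu<\delta/2$ such that, for $\ell\le r\le R_1-\delta$,
$$k_1(z,r+\delta)-e_0\ge-\nu\quad\Longrightarrow\quad k_1(z,r)-e_0\ge2\nu.\tag{2.3}$$
Take a smooth convex $\vartheta$ with $\vartheta(p)=\max(p,0)$ for $|p|\ge\nu$, and put $m=\vartheta(k_1-e_0)$. This function is smooth, and it vanishes near the cuts and for $|z|\ge L$, where $L\ge2$ is any sufficiently large number. Moreover,
$$0\le m\le C_0,\qquad k_1\le e_0+m\le\sqrt{\mu^2+\sigma^2}+3\delta.\tag{2.4}$$

Let $e_1(\sigma)\ge\delta$ be smooth, equal to $e_0$ for $|\sigma|\le L+1$, and constant for large $|\sigma|$. Let $e_2(\sigma)$ be smooth and convex, zero on $[-L,L]$, with $e_2''\ge1$ for $|\sigma|\ge L+1$. With a large constant $L'$, define for $\ell-\delta\le r\le R_1$
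$$\phi(z,r)=(R_2-r)e_1(\sigma)+L'e_2(\sigma)+\int_r^{R_1}m(z,r')\,dr'.\tag{2.5}$$
Note that $\partial_r\phi=-e_1-m\le-\delta$ is bounded together with all its derivatives.

**Lemma 2.2.** *a) The functions $\phi(\cdot,r)$ are weights, uniformly in $r$. This remains true if the upper limit in (2.5) is replaced by any number in $[r,R_1]$.*

*b) Put $\Phi_\sigma(t,r)=\int_{\max(r,\ell)}^{R_2}\sqrt{\mu^2+\sigma^2}\,dr'+\sigma t$. For $|\sigma|\le L-1$,*
$$|v|_{\phi(\cdot,r)}\le Ce^{C_0(1+|\sigma|)\delta\tau}\|e^{\tau\Phi_\sigma}v\|_{L^2}.$$

*c) There are $a,\eta,c_*>0$, independent of $\delta$, and cutoffs $0\le\chi_\tau(t)\le1$, equal to one on $[-a,a]$, such that*
$$|\widehat{\chi_\tau v}(\omega)|\le Ce^{-c_*\tau}|v|_{\phi(\cdot,r)}\qquad\text{for }|\omega|\le(1+\eta)\tau,\quad r\le R.$$

*Proof.* a) We have $\Delta_z(e_0+m)=(1-\vartheta')e_0''+\vartheta''|\nabla_z(k_1-e_0)|^2\ge0$. Hence $\Delta_z\phi\ge(R_2-R_1)e_0''$ for $|\sigma|\le L+1$. Elsewhere $L'e_2''$ dominates.

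b) This follows from (2.4) and Lemma 2.1 a).

c) Define $a,\eta>0$ by $4a=R_2-R$ and $\mu(R_1)=1+3\eta$. For $r\le R$ and $L'$ large, (2.4) gives
$$\phi(z,r)\ge4a|\sigma|+(R_1-R)\big(k_1(z,R_1)-|\sigma|\big).\tag{2.6}$$
We use Ehrenpreis' cutoffs. With $N=\lfloor a\eta\tau/e\rfloor$, let $\chi_\tau$ be the convolution of $1_{[-2a,2a]}$ with $N$ copies of $\frac N{2a}1_{[-a/N,a/N]}$. Then
$$|\hat\chi_\tau(\xi)|\le C(1+|\xi|)^{-1}e^{3a|\operatorname{Im}\xi|}\min\{1,(N/(a|\xi|))^N\}.$$
Take $F(z)=\hat\chi_\tau(\omega-\tau z)$. For $|z|\ge1+2\eta$ the minimum is at most $e^{-N}$. For $|z|\le1+2\eta$ the last term of (2.6) has a positive lower bound independent of $\delta$. Thus $\|F\|_\phi\le Ce^{-2c_*\tau}$ for some $c_*>0$ independent of $\delta$. Finally, $\langle v,F\rangle=2\pi\tau^{-1}\widehat{\chi_\tau v}(\omega)$. $\square$

The main step is the following local Carleman estimate.

**Proposition 2.3.** *Let $r_0=r(x_0)\in[\ell,R_1-\delta]$. There are a function $\rho$ as in A2 and a neighbourhood $U$ of $x_0$ with the following property. Put $\varphi(z,x)=\phi(z,\rho(x))$. For large $\tau$,*
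$$\int_U\big(\tau^2|v|_\varphi^2+|\nabla v|_\varphi^2\big)\le\frac C\tau\int_U|Pv|_\varphi^2+Ce^{C_0\delta\tau}\|v\|_{H^1}^2\tag{2.7}$$
*for every $v\in H^1$ with compact support in $\mathbb R\times U$ and $Pv\in L^2$.*

*Proof.* Since $h$ and $q$ do not depend on $t$, we have $|h\cdot\nabla v+qv|_\varphi\le C(|\nabla v|_\varphi+|v|_\varphi)$. We may thus take $h=q=0$. By Friedrichs' lemma we may take $v$ smooth.

*Step 1. Setting.* By (2.3) there is $\chi\in C_0^\infty(\{k_1(\cdot,r_0)-e_0>\nu\};[0,1])$ equal to one near $\{k_1(\cdot,r_0+\delta)-e_0\ge-\nu\}$. The latter set contains $\operatorname{supp}m(\cdot,r')$ for all $r'\ge r_0+\delta$.

Choose $\rho$ in A2 with $\varepsilon_0(\mu^2+|k|^2)\le\beta/2$ on $\operatorname{supp}\chi\times\{r_0\}$. For $U$ small we have $|\rho-r_0|<\delta$ and
$$\nabla\varphi=-k_1(z,\rho)\nabla\rho\qquad\text{for }z\text{ near }\operatorname{supp}\chi.\tag{2.8}$$
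Below, $\nabla$ and $\Delta$ act in $x$, and $\varepsilon$ denotes quantities that tend to zero as $U$ shrinks. The constants $C$ stay bounded as $U$ shrinks.

Let $w=e^{-\tau\varphi}\bar G$ be the Riesz representative of $v(\cdot,x)$. The spaces $\mathcal F_{\varphi(\cdot,x)}$ coincide as sets, and their inner products depend smoothly on $x$. Hence $G$ and $w$ are smooth and compactly supported in $x$.

Differentiation shows that $\partial_jw-\tau(\partial_j\varphi)w$ represents $\partial_jv$. Testing with $F=\partial_jG$ gives $\|\partial_jG\|_\varphi\le|\partial_jv|_\varphi+C\tau|v|_\varphi$. Consequently, with norms in $L^2(\mathbb C\times U)$, the left side of (2.7) is comparable to
$$\mathcal N^2=\tau^2\|w\|^2+\|\nabla w\|^2.$$
Put $\mathcal N_\chi^2=\tau^2\|\chi w\|^2+\|\chi\nabla w\|^2$.

Let $\varphi^\flat$ be obtained from $\varphi$ by replacing the upper limit in (2.5) by $r_0+\delta$. Then $\varphi^\flat=\varphi$ on $\operatorname{supp}(1-\chi)$, and $\varphi^\flat\le C_0\delta+C|\sigma|$ for $|\sigma|\le1$. Both parts of Lemma 2.1, applied to $v$ and $\nabla v$, give for large $\tau$
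$$\mathcal N\le C\mathcal N_\chi+Ce^{C_0\delta\tau}\|v\|_{H^1}.\tag{2.9}$$

*Step 2. The Helmholtz operator.* Write
$$Y=e^{\tau\varphi}(\Delta+\tau^2z^2)(e^{-\tau\varphi}w)=Sw+Aw-\tau(\Delta\varphi)w,$$
where
$$S=\Delta+\tau^2V,\qquad V=|\nabla\varphi|^2+\operatorname{Re}z^2,\qquad A=-2\tau\nabla\varphi\cdot\nabla+i\tau^2\operatorname{Im}z^2.$$
Fix $z\in\operatorname{supp}\chi$. Until (2.11), norms are taken in $L^2(U)$, and $\mathsf n^2=\tau^2\|w\|^2+\|\nabla w\|^2$. Integration by parts gives
$$2\operatorname{Re}(Sw,Aw)=4\tau I+2\tau\int\Delta\varphi\,(\tau^2V|w|^2-|\nabla w|^2),$$
$$I=\int\nabla^2\varphi(\nabla w,\nabla\bar w)+\tau^2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)|w|^2.$$

Call a term negligible if it is bounded by $\varepsilon\mathsf n^2+C\tau^{-1}\mathsf n(\|Sw\|+\|Aw\|)$. Freezing $\Delta\varphi$ at $x_0$ turns the integral containing it into a multiple of $(Sw,w)$. That integral is therefore negligible.

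By (2.8) and $\operatorname{Im}z^2=-2k_1k_2$,
$$Aw=2\tau k_1(\nabla\rho\cdot\nabla w-i\tau k_2w).\tag{2.10}$$
Also $V=\mu^2+k_2^2$ at $x_0$. So, up to negligible terms and with coefficients evaluated at $x_0$,
$$\|\nabla\rho\cdot\nabla w\|^2=\tau^2k_2^2\|w\|^2,\qquad\|\nabla w\|^2=\tau^2(\mu^2+k_2^2)\|w\|^2.$$
By (1.3) and (2.2), at $x_0$,
$$\nabla^2\varphi\ge k_1\Big(-\frac{\mu\mu'}{|k|^2}\,d\rho^2-\frac{s'}s(g-d\rho^2)-\varepsilon_0g\Big).$$
Since $-\mu'/\mu=\beta+s'/s$ and $\mu\ge1$, we obtain, up to negligible terms,
$$I\ge k_1\Big(-\mu\mu'-\frac{s'}s\mu^2-\varepsilon_0(\mu^2+|k|^2)\Big)\tau^2\|w\|^2\ge\frac{\beta k_1}2\tau^2\|w\|^2\ge c\,\mathsf n^2.$$
For small $U$ and large $\tau$, the negligible terms are absorbed in the expansion of $\|Sw+Aw\|^2$, and so is the term $\tau(\Delta\varphi)w$. Multiplying by $\chi^2$ and integrating in $z$, we get in $L^2(\mathbb C\times U)$
$$\tau^{1/2}\mathcal N_\chi+\|\chi Aw\|\le C\|\chi Y\|.\tag{2.11}$$

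*Step 3. Use of the equation.* In this step $x$ is fixed and norms are taken in $L^2(\mathbb C)$. If $F$ and $z^2F$ belong to $\mathcal F_\varphi$, then
$$\int e^{-\tau\varphi}FY=-\langle Pv,F\rangle.\tag{2.12}$$
Thus the equation controls $Y$ only against holomorphic functions. To control the rest, put $B=e^{-\tau\varphi}\partial_z(e^{\tau\varphi}Y)$ and
$$\varpi=\chi+\tau^{-1/4}(1+|z|^2)^{-1}.$$
The first and second derivatives of $\varpi$ are bounded by $C\tau^{1/4}\varpi$. Hence $\Delta_z(\tau\varphi+\ln\varpi)\ge c\tau$.

Let $Q=\varpi^2e^{\tau\varphi}\bar Y$. Then $\bar\partial Q=e^{\tau\varphi}(\varpi^2\bar B+2\varpi\,\bar\partial\varpi\,\bar Y)$. By (2.1) there is $y$ such that $F=Q-y$ is entire and
$$p':=\|y/\varpi\|_\varphi\le C\tau^{-1/2}\|\varpi B\|+C\tau^{-1/4}p,\qquad p:=\|\varpi Y\|<\infty.$$
Since $\|F/\varpi\|_\varphi\le p+p'$, we may use this $F$ in (2.12). It gives $p^2\le2|Pv|_\varphi(p+p')+pp'$, so that $p\le6|Pv|_\varphi+2p'$. Therefore
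$$\|\chi Y\|\le p\le C|Pv|_\varphi+C\tau^{-1/2}\|\varpi B\|.\tag{2.13}$$

*Step 4. The cancellation.* We have
$$e^{\tau\varphi}Y=\big(\Delta-4\tau\nabla\varphi\cdot\nabla+4\tau^2|\nabla\varphi|^2-2\tau\Delta\varphi+\tau^2z^2\big)\bar G.$$
As $\partial_z\bar G=0$, it follows with $\varphi_z=\partial_z\varphi$ that
$$B=-4\tau\nabla\varphi_z\cdot\nabla w+\big(4\tau^2\nabla\varphi\cdot\nabla\varphi_z+2\tau^2z-2\tau\Delta\varphi_z\big)w.$$
Return to norms in $L^2(\mathbb C\times U)$. The last formula gives $\|(1+|z|^2)^{-1}B\|\le C\tau\mathcal N$.

On $\operatorname{supp}\chi$, (2.8) gives $\nabla\varphi_z=\frac z{2k}\nabla\rho$. Comparing with (2.10), we find there
$$B=-\frac{z}{kk_1}Aw+\frac{2\tau^2zk_1}{k}(1-|\nabla\rho|^2)w-2\tau(\Delta\varphi_z)w.$$
Since $|\nabla\rho(x_0)|=1$, we conclude that
$$\|\varpi B\|\le C\|\chi Aw\|+(\varepsilon+C\tau^{-1/4})\tau\mathcal N.$$
Insert this in (2.13), and then in (2.11). The term $\|\chi Aw\|$ is absorbed, and
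$$\mathcal N_\chi\le C\tau^{-1/2}\Big(\int_U|Pv|_\varphi^2\Big)^{1/2}+(\varepsilon+C\tau^{-1/4})\mathcal N.$$
Together with (2.9), this proves (2.7) for small $U$ and large $\tau$. $\square$

Write $|v|_x=|v(\cdot,x)|_{\phi(\cdot,r(x))}$ and $J(E)^2=\int_E(|v|_x^2+|\nabla v|_x^2)$. The local estimates combine with an arbitrarily small loss in the exponent.

**Theorem 2.4.** *Let $v\in H^1(\mathbb R\times M)$ have compact support and $Pv\in L^2$. For large $\tau$,*
$$J(\ell\le r\le R)\le Ce^{C_0\delta\tau}\Big[J(\ell-\delta<r<\ell)+\Big(\int_{\ell-\delta<r<R_1}|Pv|_x^2\Big)^{1/2}+\|v\|_{H^1}\Big].$$

*Proof.* Let $x_0\in\mathcal K=\{\ell\le r\le R_1-\delta\}$. Take $\rho$ and $U\subset\{\ell-\delta<r<R_1\}$ from Proposition 2.3, and $\xi\in C_0^\infty(U)$ equal to one near $x_0$.

Since $\partial_r\phi\le-\delta$ and $\rho>r$ off $x_0$, we have $\varphi\le\phi(\cdot,r)$ on $U$, and $\varphi\le\phi(\cdot,r)-2c$ on $\operatorname{supp}d\xi$ for some $0<c<\delta$. On a smaller neighbourhood $U'$ we have $\xi=1$ and $\phi(\cdot,r)\le\varphi+c$. Applying (2.7) to $\xi v$ gives
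$$J(U')\le Ce^{-c\tau}J(U)+Ce^{C_0\delta\tau}\Big[\Big(\int_U|Pv|_x^2\Big)^{1/2}+\|v\|_{H^1}\Big].$$
Sum over finitely many $U'$ covering $\mathcal K$, and absorb $J(\mathcal K)$ on the left. It remains to note that $J(R_1-\delta<r<R_1)\le Ce^{C_0\delta\tau}\|v\|_{H^1}$, by Lemma 2.1 a). $\square$

We now estimate the low temporal frequencies. Let $\mathcal D$ be the union of the cones in A3.

**Theorem 2.5.** *Under Assumptions A1–A3, let $b\in C_0^\infty(\mathcal D)$. There is $0<\kappa'<\kappa$ such that, for large $\tau$,*
$$\|1_{\{|D_t|\le\tau\}}(bu)\|_{L^2}\le C\tau^{-2}H+Ce^{\kappa'\tau}\mathcal E.$$

*Proof.* By a partition of unity, it suffices to treat $b$ supported near a point $(t_1,x_1)$ of one cone. Replace $(t_0,T)$ by $(t_1,T')$, where
$$\max(r(x_1),\ell)<T'<T-|t_1-t_0|.$$
The cone and its cylinder shrink. By (1.4) and the monotonicity of $s$, the function $\Psi$ decreases by at least $T-T'-|t_1-t_0|$. We may therefore assume that $t_1=t_0=0$ and that $\Psi<\kappa'<\kappa$ on $\Sigma\setminus\Upsilon$.

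Choose $R,R_1,R_2$ with $R>r(x_1)$. Take $\zeta_1\in C_0^\infty(\Sigma)$ equal to one near $\{|t|\le R_2-\max(r,\ell)\}$, and let $Z=\operatorname{supp}\zeta_1\setminus\Upsilon$. There are a finite set $\mathcal S\subset\mathbb R$ and $\beta>0$ such that $\Phi=\min_{\sigma\in\mathcal S}\Phi_\sigma$ satisfies, for $r\le R_1$,
$$\Phi<\kappa'\ \text{ on }Z,\qquad\Phi\le0\ \text{ on }\operatorname{supp}(1-\zeta_1).\tag{2.14}$$
For $\beta=0$ the first inequality follows from $\inf_\sigma\Phi_\sigma\le\Psi$ and the compactness of $Z$. It persists for small $\beta>0$. On $\operatorname{supp}(1-\zeta_1)$ we have $|t|\ge R_2-\max(r,\ell)+c$, so the second inequality holds once $\mathcal S$ contains a large $\sigma$ and $-\sigma$.

Take $\zeta_2\in C_0^\infty$ equal to one near $Z$, with $\Phi<\kappa'$ on $\operatorname{supp}\zeta_2\cap\{r\le R_1\}$. Put $v=\zeta_1\zeta_2u$. Then $\|v-\zeta_1u\|_{L^2}\le C\mathcal E$, and
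$$Pv=\zeta_1P(\zeta_2u)+[P,\zeta_1]\zeta_2u.$$
Consider these terms in $\{r\le R_1\}$. The first has norm at most $C\mathcal E$ and is supported where $\Phi<\kappa'$. The same holds for $v$ and $\nabla v$ on $\{r<\ell\}$. The second has norm at most $CH$ and is supported where $\Phi\le0$.

Take $L>1+\max_{\mathcal S}|\sigma|$. Split each function according to the $\sigma$ that attains the minimum $\Phi$, and apply Lemma 2.2 b). Theorem 2.4 gives
$$J(\ell\le r\le R)\le Ce^{C_0\delta\tau}(H+e^{\kappa'\tau}\mathcal E).$$
Neither $C_0$ nor $c_*$ depends on $\delta$, so we now fix $\delta$ with $C_0\delta<c_*/2$. Use Lemma 2.2 c) for $r\ge\ell$, and $W\subset\Upsilon$ for $r<\ell$. This gives
$$\|1_{\{|D_t|\le(1+\eta)\tau\}}(\chi_\tau v)\|_{L^2(\mathbb R\times\{r\le R\})}\le Ce^{-c\tau}H+Ce^{\kappa'\tau}\mathcal E.$$
If $b$ is supported in $\{|t|<a,\ r<R\}$, then $\|bu-b\chi_\tau v\|_{L^2}\le C\mathcal E$. The frequencies of $\chi_\tau v$ above $(1+\eta)\tau$ contribute at most $C\tau^{-2}H$ to those of $b\chi_\tau v$ below $\tau$, because $\hat b$ decays rapidly. $\square$

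**Remark 2.6.** Condition (1.3) was used only in Proposition 2.3, and only up to the errors $\varepsilon$. Keep the functions $r,\rho$ and all sets fixed. Then the estimates above, and Theorem 1.1, hold with uniform constants for all metrics in a $C^1$ neighbourhood of $g$ and all $h,q$ in a bounded set.

### 2.1 Proof of Theorem 1.1

Take $b,b_1\in C_0^\infty(\mathcal D;[0,1])$ with $b=1$ on $\Lambda$ and $b_1=1$ on $\operatorname{supp}b$. Let $\kappa'$ serve for both in Theorem 2.5, and fix $\kappa'<\kappa''<\kappa$. If $\mathcal E=0$, let $\tau\to\infty$ in that theorem. Otherwise put $\tau=\ln(1+H/\mathcal E)/\kappa''$, and let $\tau_0$ be large.

*Case A: $\tau\le\tau_0$.* Then $\|u\|_{L^2(\Lambda)}\le H\le C\mathcal E$.

*Case B: $\tau>\tau_0$.* Then $\mathcal E\le2e^{-\kappa''\tau}H$. Theorem 2.5 and Plancherel's theorem give
$$\|bu\|\le\tau^{-1}\|\partial_t(bu)\|+C\tau^{-2}H,$$
and likewise $\|b_1u\|\le CH/\tau$. Multiplying $Pu$ by $b^2\bar u$ and integrating by parts, we get
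$$\big|\,\|b\partial_tu\|^2-\|b\nabla u\|^2\big|\le C(H+\mathcal E)\|b_1u\|\le CH^2/\tau.$$
Hence $\|b\partial_tu\|^2\le(\frac12+\frac C\tau)H^2$, and
$$\|u\|_{L^2(\Lambda)}\le\Big(1+\frac C\tau\Big)\frac{H}{\sqrt2\,\tau}.$$
This proves (1.5) once $(1+C/\tau_0)\kappa''\le\kappa$. $\square$

### 2.2 Proof of Theorem 1.2

We construct a solution that resembles a wave packet near the tip of the cone, but decays inward at the rate of a static solution. The small parameters $\eta$ and $d$ are chosen in this order, and then $\lambda\to\infty$. Here $C$ is independent of all three, $C_\eta$ and $c_\eta$ may depend on $\eta$, and $O(\cdot)$ may depend on $\eta$ and $d$.

Take $t_0=0$, and extend $s$ to a smooth positive function on $[\ell,T+1]$. Let $Y$ be a normalized eigenfunction of the fibre with eigenvalue $\lambda^2$. For $u=s^{-(n-1)/2}v(t,r)Y$, the equation becomes
$$v_{tt}+\mathsf Lv=0,\qquad\mathsf L=-\partial_r^2+\lambda^2s^{-2}+V_0(r),$$
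with $V_0$ bounded and independent of $\lambda$. Over $D=\{\ell<r<T-|t|\}$ we have $\|u\|_{L^2}=\|v\|_{L^2(D)}$ and
$$\|u\|_{H^1}=(1+O(\lambda^{-1}))\,E(v),\qquad E(v)^2=\int_D|v_t|^2+|v_r|^2+\lambda^2s^{-2}|v|^2.$$

Impose Dirichlet conditions on $[\ell,T+1]$. The generator $\mathcal A(v,\dot v)=(\dot v,-\mathsf Lv)$ is skew-adjoint on the energy space. The operator $\mathcal B=i\lambda\mathcal A^{-1}$ is self-adjoint, with spectrum in a fixed interval $[-b_0,b_0]$.

*Step 1. A wave packet.* Put $\omega=(1+\eta)/s(T)$. Near $r=T$ define $S'=(\omega^2-s^{-2})^{1/2}$ and $\theta(r)=\int_T^r\omega/S'$. For small $\eta$ we have $\theta'\ge3$ near $T$. Take $a_0\in C_0^\infty((d,2d))$ with $\|a_0\|_{L^2}=1$, and set
$$v_0=(S')^{-1/2}a_0(t-\theta(r))\,e^{i\lambda(\omega t-S(r))},\qquad|t|\le2d.$$
The eikonal and transport equations hold, so $(\partial_t^2+\mathsf L)v_0=O(1)$.

On the support of $v_0$ we have $T-r\le4d/3$, so $v_0$ extends smoothly by zero to all of $D$. For $|t|\le c_\eta d$ its support lies in $D$, and $\int|v_0|^2dr=1/\omega$. Thus $\mathfrak m=\|v_0\|_{L^2(D)}$ is independent of $\lambda$, and
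$$\mathfrak m\ge c_\eta d^{1/2},\qquad E(v_0)^2=2\lambda^2\omega^2\mathfrak m^2+O(\lambda).$$
Since $|v_0|$ does not depend on $\lambda$, we can fix a compact $\Lambda\subset\Sigma$ over which $v_0$ has norm at least $(1-\eta)\mathfrak m$.

Let $G$ be the Cauchy data of $v_0$ at $t=2d$. They are supported in $r>T$, and in the energy norm
$$\|G\|\le C_\eta\lambda,\qquad\mathcal AG=i\lambda\omega G+O(\lambda).$$
Hence $(\omega\mathcal B-1)G=O(1)$. The first component $v_1$ of $e^{(t-2d)\mathcal A}G$ satisfies $E(v_1-v_0)=O(1)$. This follows from Duhamel's formula for $|t|\le2d$, and from the local energy inequality in the rest of $D$.

*Step 2. Polynomial approximation.* Let $f(\xi)=\chi(\xi)e^{-2id\lambda/\xi}$, where the cutoff $0\le\chi\le1$ equals one near $1/\omega$ and zero near $0$. By the spectral theorem, $f(\mathcal B)G=e^{-2d\mathcal A}G+O(1)$.

Jackson's theorem approximates a Lipschitz function on $[-b_0,b_0]$ by a polynomial of degree $N$, with error at most $C\operatorname{Lip}(f)/N$. Here $\operatorname{Lip}(f)\le C_\eta d\lambda$ for large $\lambda$. With $N=\lceil d^{1/4}\lambda\rceil$ we get a polynomial $p$ such that $|p-f|\le C_\eta d^{3/4}$.

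Let $v$ be the first component of $e^{t\mathcal A}p(\mathcal B)G$. For small $d$ and large $\lambda$,
$$E(v-v_0)\le C_\eta d^{3/4}\lambda+O(1)\le\eta\lambda\mathfrak m.\tag{2.15}$$
Since $|p|\le2$ on $[-b_0,b_0]$, the absolute values of its coefficients sum to at most $C^N$.

*Step 3. Decay.* Put $\Theta(r)=(1-\eta)\lambda\int_{\min(r,T)}^Tdr'/s$. For $y\in H^2\cap H_0^1$, Agmon's identity gives
$$\operatorname{Re}(\mathsf Ly,e^{2\Theta}y)=\|(e^\Theta y)'\|^2+\int(\lambda^2s^{-2}+V_0-\Theta'^2)|e^\Theta y|^2\ge c_\eta\big(\|(e^\Theta y)'\|^2+\lambda^2\|e^\Theta y\|^2\big).$$
As $\mathcal B(v,\dot v)=i\lambda(-\mathsf L^{-1}\dot v,v)$, it follows that $\|e^\Theta\mathcal Be^{-\Theta}\|\le C_\eta$. Also $e^\Theta G=G$.

By finite speed of propagation, $e^{t\mathcal A}G$ vanishes in $D$. The remainder in Taylor's formula therefore vanishes there, and
$$e^{t\mathcal A}\mathcal B^jG=\sum_{l<j}\frac{(i\lambda t)^l}{l!}\mathcal B^{j-l}G\qquad\text{in }D.$$
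Moreover, $\sum_{l\le N}(\lambda T)^l/l!\le d^{-N/4}e^{Td^{1/4}\lambda}$. Put $I=\int_\ell^Tdr/s$. For small $d$, the energy norm of $v$ on $D\cap\{r\le\ell+\eta\}$ is then at most
$$(C_\eta/d)^N\lambda\,e^{-\Theta(\ell+\eta)}\le e^{-(I-C\eta)\lambda}.$$

*Step 4. Conclusion.* Multiply $v$ by a cutoff in $r$ that vanishes near $\ell$ and equals one for $r\ge\ell+\eta$. Extend the corresponding $u$ by zero to $W$. By (2.15) and Step 3,
$$\|u\|_{L^2(\Lambda)}\ge(1-C\eta)\mathfrak m,\qquad H\le(1+C\eta)\sqrt2\,\lambda\omega\mathfrak m,\qquad\mathcal E\le e^{-(I-C\eta)\lambda}.$$
Letting $\lambda\to\infty$ in (1.5) gives $\kappa\ge(1-C\eta)s(T)I$. Now let $\eta\to0$. $\square$

### 2.3 Proof of Theorem 1.3

Here we iterate a low frequency estimate, as in [1, 5]. Let $v=\zeta u$, with $\zeta\in C_0^\infty(\Omega)$ equal to one near $\Lambda$. Consider the FBI transform
$$\mathcal T_\lambda v(t,\alpha,x)=c_0\lambda^{3/4}\int e^{-\lambda(t-t')^2/2+i\lambda\alpha(t-t')}v(t',x)\,dt',$$
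normalized to be an $L^2$ isometry. It commutes with $P$. Up to errors of norm $Ce^{-c\lambda}\|v\|$, its values near $(t,\alpha)$ involve only the values of $v$ near $t$. Up to the same errors, they involve only the frequencies $\omega$ with $\omega/\lambda$ near $\alpha$.

Call a point *stable* if it has a neighbourhood $V$ such that, for some $c,C>0$, all $u$ and all large $\lambda$,
$$\Big(\int_{|\alpha|<c}\|\mathcal T_\lambda v\|_{H^1(V)}^2d\alpha\Big)^{1/2}\le Ce^{-c\lambda}H+Ce^{C\lambda}\mathcal E.$$
The stable points form an open set containing $\Upsilon$. Suppose that $\Lambda$ contains unstable points, and let $y_0$ maximize $\psi$ among them. Then all points with $\psi>\psi(y_0)$ are stable.

*Case A: $|\partial_t\psi|>|\nabla\psi|$ at $y_0$.* A neighbourhood of $y_0$ lies in the domain of dependence of a nearby compact subset of $\{\psi>\psi(y_0)\}$. The local energy inequality for $\mathcal T_\lambda v$, applied for each $\alpha$, shows that $y_0$ is stable.

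*Case B: $|\partial_t\psi|<|\nabla\psi|$ at $y_0$.* Choose coordinates in which $y_0=0$, $g(0)$ is Euclidean, and $d\psi(0)$ is a positive multiple of $dx_1-\upsilon\,dt$, with $|\upsilon|<1$. Consider the Euclidean cone given by
$$r=|x-(1,0,\dots,0)|,\qquad s(r)=r,\qquad0<\ell<1-|\upsilon|,\qquad1<R<T=1+\ell.$$
It contains $0$, and $\overline W\subset\{x_1>\upsilon t\}$.

Fix $\delta$ small compared with $c_*$. Then dilate space and time about $0$ until Remark 2.6 applies, $\zeta=1$ on $\Sigma$, and $\psi>\psi(0)$ on $\overline W$. Stability is invariant under dilations. By compactness, the stability bound holds on $\Gamma\times\{r<\ell\}$, where $\Gamma=\{|t|<T-\ell+c,\ |\alpha|<c\}$.

Take $\zeta_1$ and $\mathcal S$ satisfying the second inequality of (2.14). Let $\ell-\delta<r<\ell$ and $\|F\|_{\phi(\cdot,r)}=1$. By Lemma 2.2 b), $\|\check F\|\le Ce^{C\tau}$, and the part of $\check F$ in $|t|\ge T-\ell$ has norm at most $Ce^{C_0\delta\tau}$. The part with frequencies above $(L+1)\tau$ has the latter bound too. This follows from the proof of Lemma 2.1 a), because $m=0$ for $|z|\ge L$.

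Take $\lambda$ to be a large multiple of $\tau$. Then $\mathcal T_\lambda\overline{\check F}$ has norm at most $Ce^{C_0\delta\tau}$ outside $\Gamma$. Split $\langle v,F\rangle=(\mathcal T_\lambda v,\mathcal T_\lambda\overline{\check F})$ over $\Gamma$ and its complement, and do the same for $\nabla v$. We obtain
$$J(\ell-\delta<r<\ell)\le Ce^{C_0\delta\tau}H+Ce^{C\tau}\mathcal E.$$
By (2.14), this bound also holds for $\zeta_1v$. Apply Theorem 2.4 to $\zeta_1v$, and then Lemma 2.2 c). The frequencies $|\omega|\le\tau$ of $\chi_\tau\zeta_1v$ and of its spatial gradient have norm at most $Ce^{-c\tau}H+Ce^{C\tau}\mathcal E$ near $x=0$. Since $\chi_\tau\zeta_1=1$ near $0$, the point $y_0$ is stable.

Both cases are contradictory, so all points of $\Lambda$ are stable. The part of $\mathcal T_\lambda v$ with $|\alpha|\ge c$ has norm at most $CH/\lambda$. A finite covering of $\Lambda$ therefore gives
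$$\|u\|_{L^2(\Lambda)}\le CH/\lambda+Ce^{C\lambda}\mathcal E.$$
Take $\lambda=\ln(1+H/\mathcal E)/(2C)$, and treat bounded $\lambda$ as in Case A of Section 2.1. $\square$

## 3 Applications

**Assumption A4.** $(M,g)$ is complete, $g$ is $C^3$, and the sectional curvature is at least $-K$, with $K\ge0$. The coefficients $h,q$ are bounded. We fix $o\in M$ and $0<\ell<T$, and put $r=d_g(o,\cdot)$ and $t_0=0$.

By Lemma 4.1, A2 holds with $s=\sinh(\sqrt Kr)$, or $s=r$ if $K=0$. The right side of (1.4) is then the number $\kappa_K(\ell,T)$ of (1.2). For $0<\gamma<T-\ell$, let
$$S_\gamma=\{(t,x):r\ge\ell,\ r+\sqrt{t^2+\gamma^2}\le T\}.$$
Up to null sets, $S_\gamma$ and $S_{\gamma/\sqrt2}$ are the sets $\Lambda$ and $\Omega_1$ of [1, Theorem 3.3].

### 3.1 Stability on the domain of influence of a cylinder

**Theorem 3.1.** *Under Assumption A4, let $u\in H^1(\Sigma)$ vanish in $W$, and let $Pu=f\in L^2(\Sigma)$. With $\Omega_1=S_{\gamma/\sqrt2}$,*
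$$\|u\|_{L^2(S_\gamma)}\le\frac{\kappa_K(\ell,T)}{\sqrt2}\,\frac{\|u\|_{H^1(\Omega_1)}}{\ln\big(1+\|u\|_{H^1(\Omega_1)}/\|f\|_{L^2(\Omega_1)}\big)}+C_\gamma\|f\|_{L^2(\Omega_1)}.$$
*For $\partial_t^2-\Delta_g$ on the simply connected space of curvature $-K$, the leading constant is the smallest one valid for all $\gamma$.*

*For fixed $K,\ell,T,\gamma$, the constant $C_\gamma$ is uniform over metrics on $\mathbb R^n$ satisfying A4, with fixed bounds on the ellipticity, on $\|g\|_{C^4}$, and on $\|h\|_\infty+\|q\|_\infty$.*

*Proof.* Put $\Omega=\{\max(r,\ell)+\sqrt{t^2+\gamma^2/2}<T\}$ and $\Upsilon=\Omega\cap\{r<\ell\}$. Given $(t_1,x_1)\in S_\gamma$, choose
$$r(x_1)<T'<T-\sqrt{t_1^2+\gamma^2/2},$$
and $\ell'$ slightly smaller than $\ell$. The cone with parameters $\ell',T',t_1$ contains $(t_1,x_1)$. Its closure lies in $\Omega$, because $t\mapsto\sqrt{t^2+\gamma^2/2}$ is 1-Lipschitz. The closure of its cylinder lies in $\Upsilon$. Also $\kappa_K(\ell',T')\le\kappa_K(\ell,T)$ if $\ell'$ is close to $\ell$. Hence Theorem 1.1 applies.

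Every compact subset of $\Sigma\setminus W$ lies in some $S_\gamma$, and the right side of (1.5) increases with $H$ and $\mathcal E$. Optimality thus follows from Theorem 1.2.

For the last claim, translate $o$ to the origin. The class of metrics is precompact in $C^3_{\rm loc}$, and its limits satisfy A4. The finite covering and the inclusions above persist when $S_\gamma,\Omega,\Upsilon$ are defined by a nearby metric. Remark 2.6 and compactness give the claim. $\square$

**Remark 3.2.** We do not determine the best constant for a single $\gamma$. The condition $\gamma>0$ cannot be dropped with the same constant, as the following example shows.

In $\mathbb R^n$, let $H_j$ be a harmonic polynomial, homogeneous of degree $j$. The function
$$u=H_j(x)\Big[1-\frac{\varepsilon j^2}{T^2}\Big(t^2+\frac{|x|^2-T^2}{n+2j}\Big)\Big]$$
solves the wave equation. In the variables $t'=jt/T$ and $\xi=j(T-r)/T$, its radial profile tends to $V=e^{-\xi}(1-\varepsilon(t'^2-\xi))$. On $\{|t'|<\xi\}$,
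$$\int V^2=\frac{1+\varepsilon}2+O(\varepsilon^2),\qquad\int|\nabla V|^2=\frac{1-\varepsilon}2+O(\varepsilon^2).$$
Cut $u$ off in $\ell<r<\ell+\eta$. As $j\to\infty$,
$$\frac{j^2\|u\|^2_{L^2(\Sigma)}}{T^2H^2}\to\frac{1+\varepsilon}2+O(\varepsilon^2),\qquad\liminf\frac1j\ln\frac H{\mathcal E}\ge\ln\frac T{\ell+\eta}.$$
For small $\varepsilon>0$ and much smaller $\eta$, this violates (1.5) with $\Lambda=\Sigma$ and $\kappa=\kappa_0(\ell,T)$.

## 4 Appendix: the distance function

**Lemma 4.1.** *Under Assumption A4, the function $r$ satisfies A2 with $s=\sinh(\sqrt Kr)$, or $s=r$ if $K=0$.*

*Proof.* The sublevel sets are compact by completeness. For the barriers we follow Calabi [2]. Let $o'$ lie at a small distance $\varepsilon$ from $o$ on a minimizing geodesic from $o$ to $x_0$. Then $x_0$ is outside the cut locus of $o'$. So $\tilde\rho=\varepsilon+d_g(o',\cdot)$ is $C^2$ near $x_0$ and has unit gradient. It satisfies $\tilde\rho\ge r$, with equality at $x_0$.

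The Hessian comparison theorem [8] gives, at $x_0$,
$$\nabla^2\tilde\rho\le\frac{s'}s\big(r(x_0)-\varepsilon\big)\,(g-d\tilde\rho^2).$$
In a fixed chart, let $\rho$ be the second order Taylor polynomial of $\tilde\rho$ at $x_0$, plus $\varepsilon|x-x_0|^2$. Then $\rho>r$ in a punctured neighbourhood of $x_0$, and (1.3) holds for small $\varepsilon$. $\square$
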